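\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Pl}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\nn}{\boldsymbol n}
\newcommand{\ab}{\boldsymbol a}
\newcommand{\ind}{\mathbf 1}
\newcommand{\wrt}[1]{\,\mathrm{d}{#1}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\newtheorem{example}[theo]{\bf Example}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp shrinking target equidistribution]{Sharp shrinking target equidistribution of horocycle segments in cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

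\begin{abstract}
Take a horocycle segment of length $L$ on a noncompact hyperbolic surface of finite area, and take as target the part of a cusp above height $T$. Let $Y$ be the height reached by the initial vector of the segment after geodesic time $\log L$. We prove that the segment equidistributes on the target if and only if $r:=L/(TY)\to\infty$. For pieces $[\alpha,\beta]+iy$ of a closed horocycle, the exact condition for uniform equidistribution is therefore $(\beta-\alpha)/\sqrt{Ty}\to\infty$. This removes both the restriction $\beta-\alpha\ge T^{-1/6}$ and a power loss from a theorem of Tseng. We obtain a power saving in $r$ throughout the range. For test functions that depend only on the direction, we obtain an asymptotic expansion with error $O(r^{-1/2}\log^{3/2}r)$, with no smoothing of the segment or of the target. The resulting rate of equidistribution is optimal up to the logarithm.
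\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a non-uniform lattice in $G:=\PSL_2(\RR)$, and put
\[
\nn(t):=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad \ab(y):=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.
\]
Let $\kappa_1,\dots,\kappa_q$ represent the cusps of $\Gamma$, with stabilizers $\Gamma_l$. Fix $\sigma_l\in G$ with $\sigma_l\infty=\kappa_l$ and $\sigma_l^{-1}\Gamma_l\sigma_l=\nn(\ZZ)$. After a conjugation, $\sigma_1$ is the identity. We view $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ as the unit tangent vector
\[
(x+iy,\theta)=\bigl(g(i),-2\arg(ci+d)\bigr)
\]
to the upper half-plane $\HH$, and we use the Haar measure $\mathrm d\mu=y^{-2}\wrt x\wrt y\wrt\theta$.

Long closed horocycles equidistribute in $\Gamma\backslash G$ \cite{Sar81}, and so do all non-closed ones \cite{DS84}. Hejhal \cite{Hej00} and Str\"ombergsson \cite{Str04} treated short pieces $[\alpha,\beta]+iy$ of closed horocycles, the latter down to $\beta-\alpha\ge y^{1/2-\delta}$. For arbitrary segments and a fixed smooth test function, rates were found by Flaminio and Forni \cite{FF03} and Str\"ombergsson \cite{Str13}.

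Tseng \cite{Tse22} let the test function recede into a cusp. Fix $j\in\{1,\dots,q\}$. For $T\ge2$ and a bounded Borel function $h$ on $\RR/\ZZ\times\RR/2\pi\ZZ$, set
\[
f_{T,h}(x+iy,\theta):=\ind_{[T,\infty)}(y)h(x,\theta),\qquad
\phi_{T,h}(g):=\sum_{\gamma\in\Gamma_j\backslash\Gamma}f_{T,h}(\sigma_j^{-1}\gamma g).
\]
For $p\in G$ and $L>0$, set
\begin{align*}
M(h)=M(p,L,T;h)&:=\frac TL\int_0^L\phi_{T,h}(p\nn(t))\wrt t,\\
\langle h\rangle&:=\frac1{\mu(\Gamma\backslash G)}\int_0^{2\pi}\!\!\int_0^1h(x,\theta)\wrt x\wrt\theta .
\end{align*}
Following \cite{Tse22}, we say that \emph{shrinking target horocycle equidistribution (STHE)} holds along a sequence of triples $(p,L,T)$ if $M(h)\to\langle h\rangle$ for every smooth $h$. Pieces of closed horocycles are the case
\begin{equation}\label{eq:closed}
p=\nn(\alpha)\ab(y),\quad L=\frac{\beta-\alpha}y,\quad M(h)=\frac T{\beta-\alpha}\int_\alpha^\beta\phi_{T,h}(x+iy,0)\wrt x .
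\end{equation}
For these, \cite[Theorem 1.1]{Tse22} gives STHE when $T\to\infty$, $Ty\to0$ and, for some $\delta>0$,
\begin{equation}\label{eq:old}
\beta-\alpha\gg\max\{T^{-1/6},(Ty)^{1/2}\}(Ty)^{-\delta}.
\end{equation}
The effective version \cite[Theorem 1.2]{Tse22} requires in addition that $1\ge\beta-\alpha\gg T^4(Ty)^{1/2-\delta}$, which forces $y\ll T^{-9}$, and its error term carries a factor $T^4$. The sequel \cite{Tse23} treats horospheres in $\SL_d(\ZZ)\backslash\SL_d(\RR)$. For $d=2$ it covers non-closed horocycles on the modular surface, without a rate, when $p\ab(L)$ is fixed and $T\le L^{1-\delta}$. In the critical regime $L\asymp T$, Marklof and Pollicott \cite{MP24} proved limit laws for the visits of a random horocycle to the target.

Here we determine exactly when STHE holds, for every $\Gamma$ and every horocycle segment, and we give error terms in the whole of that range.

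\subsection{Statement of results}
Define the invariant height $\Y$ and the parameter $r$ by
\[
\Y(g):=\max\Bigl\{1,\ \max_{l}\max_{\gamma\in\Gamma}\operatorname{Im}\sigma_l^{-1}\gamma g(i)\Bigr\},\qquad r:=\frac{L}{T\,\Y(p\ab(L))}.
\]
Up to a bounded factor, $Tr$ is the parameter used for fixed test functions in \cite{Str13}. We always assume $T\ge2$, but $T$ need not tend to infinity.

\begin{theo}\label{thm:criterion}
For any sequence of triples $(p,L,T)$, the following are equivalent.
\begin{enumerate}
\item $r\to\infty$.
\item $M(h)\to\langle h\rangle$ for every Riemann integrable Borel function $h$.
\item $M(h)\to\langle h\rangle$ for every smooth $h$ that depends only on $\theta$.
\end{enumerate}
In particular, STHE holds if and only if $r\to\infty$.
\end{theo}

\begin{coro}\label{cor:closed}
In the setting \eqref{eq:closed}, put $\ell:=\min\{\beta-\alpha,1\}$.
\begin{enumerate}
\item STHE holds uniformly in the position $\alpha$ if and only if $\ell/\sqrt{Ty}\to\infty$.
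\item For almost every fixed $\alpha$ and every $\delta>0$, STHE holds whenever $Ty\to0$ and $\beta-\alpha\ge Ty\,|\log Ty|^{1+\delta}$.
\item The condition $\ell/(Ty)\to\infty$ is always necessary. It is sufficient if $\alpha$ is fixed and the ray $\{\alpha+it:0<t\le1\}$ is bounded in $\Gamma\backslash\HH$.
\end{enumerate}
\end{coro}

For the effective results, let $1=s_0>s_1>\dots>s_m>\frac12$ be the poles in $(\frac12,1]$ of the Eisenstein series of the cusp $\kappa_j$. For congruence groups, $m=0$. Write
\begin{gather*}
h_0(\theta):=\int_0^1h(x,\theta)\wrt x,\qquad h_1:=h-h_0,\\
b_k(h):=\frac1{2s_k}\int_0^{2\pi}h_0(\theta)\Bigl(\sin\frac\theta2\Bigr)^{2s_k-2}\wrt\theta .
\end{gather*}
Unless stated otherwise, implied constants depend only on $\Gamma$ and the $\sigma_l$.

\begin{theo}\label{thm:expansion}
There are continuous functions $\Phi_1,\dots,\Phi_m$ on $\Gamma\backslash G$, none identically zero, with $|\Phi_k|\ll\Y^{1-s_k}$ and with the following property. If $r\ge2$ and $h$ is a bounded Borel function with $h_1\in C^1$, then
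\begin{align*}
M(h)=\langle h\rangle&+\sum_{k=1}^m\Bigl(\frac TL\Bigr)^{1-s_k}b_k(h)\,\Phi_k(p\ab(L))\\
&+O\Bigl(\|h\|_\infty\, r^{-1/2}\log^{3/2}r+\|h_1\|_{C^1}T^{-1/2}\Bigr).
\end{align*}
The $k$-th term of the sum is $O(\|h\|_\infty r^{s_k-1})$.
\end{theo}

The term $T^{-1/2}$ is absent if $h$ depends only on $\theta$, and then no regularity of $h$ is needed. It is also harmless if $T\ge r$. The next theorem removes it in general, at the cost of a smaller exponent. Define $\varsigma\in[\frac12,1)$ by requiring that $\varsigma(1-\varsigma)$ be the bottom of the nonzero spectrum of the Laplacian on $\Gamma\backslash\HH$. Then $s_k\le\varsigma$ for $k\geq 1$.

\begin{theo}\label{thm:uniform}
Let $0<\omega<(1-\varsigma)/14$. If $r\ge2$ and $h$ is smooth, then
\[
M(h)=\langle h\rangle+O_\omega\bigl(\|h\|_{C^4}\,r^{-\omega}\bigr).
\]
\end{theo}

\begin{rema}
In the setting \eqref{eq:closed} we have $r\ge\ell^2/(Ty)$, by Lemma~\ref{lem:closed}. So Theorem~\ref{thm:expansion} removes the factor $T^4$ from both the range and the error term of \cite[Theorem 1.2]{Tse22}. The smoothed test functions of that paper are averages of the $\phi_{T',h}$ over $T'$ near $T$, so they need no separate treatment.

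Example~\ref{ex:sharp} shows, for every $\Gamma$, that the bound on $M(1)-\langle1\rangle$ given by Theorem~\ref{thm:expansion} is optimal up to the logarithm. We do not claim that the term $T^{-1/2}$ or the exponent $\omega$ is optimal.
\end{rema}

\subsection{Outline of the main proofs}
The visits of the segment to the target correspond to the points of a discrete $\Gamma$-orbit in a plane triangle of size $R=\sqrt{L/T}$. This description is the one used by Marklof and Pollicott \cite{MP24}. The ideas of scaling away $T$, and of discarding $h_1$ by stationary phase, come from \cite{Tse22}. In Section~\ref{sec:renorm} we carry them out one visit at a time. This avoids the Fourier expansion of the indicator function of $[\alpha,\beta]$, which is the source of the $T^{-1/6}$ in \eqref{eq:old}.

It remains to count the orbit points, with a singular weight, to within about $R\sqrt{\Y(p\ab(L))}$. For comparison, the error terms of \cite{BNRW20} for a fixed orbit and no weight are $O(R^{4/3})$ for discs and larger for polygons. We start from the mean square bound for incomplete Eisenstein series, and make it pointwise by a Sobolev inequality on boxes in $G$ adapted to the sides of the triangle (Section~\ref{sec:eis}). The weight vanishes like a square root along the side opposite the origin. This is just enough for the dyadic pieces to add up with a logarithmic loss (Section~\ref{sec:expansion}). The functions $\Phi_k$ play the role of the coefficients in the expansions of \cite{FF03, BF14} for smooth test functions.

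Theorem~\ref{thm:uniform} follows by using \cite{Str13} when $T$ is at most a small power of $r$ (Section~\ref{sec:uniform}). Finally, if $r$ stays bounded, the segment makes at most one deep visit to the cusp, and one visit cannot produce the right distribution of directions (Section~\ref{sec:criterion}).

\section{Cusp vectors and the invariant height}

This section sets up coordinates and collects the geometric facts that we need. The group $G$ acts from the right on the space of row vectors $\Pl:=(\RR^2\setminus\{0\})/\pm1$. Let $\Lambda_l\subset\Pl$ be the set of bottom rows of $\sigma_l^{-1}\Gamma$, which is in bijection with $\Gamma_l\backslash\Gamma$. Put $\Lambda:=\Lambda_j$ and $\Lambda_*:=\bigcup_l\Lambda_l$.

The coordinates $y$ and $\theta$ of $g$ depend only on its bottom row $v=(c,d)$, and $y=|v|^{-2}$. Hence
\[
\Y(g)=\max\bigl\{1,\max_{v\in\Lambda_*g}|v|^{-2}\bigr\}.
\]
If $c\ne0$, we take $c>0$, put $\xi:=-d/c$, and write $v=[c,\xi]$. Then
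\begin{equation}\label{eq:coords}
x=\frac ac+\frac{\xi}{c^2(1+\xi^2)},\qquad y=\frac1{c^2(1+\xi^2)},\qquad\theta=\theta(\xi):=2\operatorname{arccot}\xi\in(0,2\pi),
\end{equation}
and
\begin{equation}\label{eq:action}
[c,\xi]\nn(t)=[c,\xi-t],\qquad[c,\xi]\ab(t)=[c\sqrt t,\xi/t].
\end{equation}
The invariant measure on $\Pl$ is $\mathrm d\nu=y^{-2}\wrt y\wrt\theta=4c\wrt c\wrt\xi$.

\begin{lemm}\label{lem:geom}
Let $g,g'\in G$.
\begin{enumerate}
\item Distinct $v,v'\in\Lambda_*g$ satisfy $|\det(v,v')|\ge1$. Hence, for any interval $J$, at most $1+C^2|J|$ points $[c,\xi]\in\Lambda_*g$ have $c\le C$ and $\xi\in J$.
\item $\Y(gg')\le\|g'\|^2\Y(g)$, where $\|\cdot\|$ is the operator norm. In particular, $\Y(g\nn(t))\le3\Y(g)$ for $|t|\le1$.
\item Every $v\in\Lambda_*g$ has $|v|^2\ge1/\Y(g)$, and at most one has $|v|^2<\Y(g)$.
\item For compact $\Omega\subset G$, the map $b\mapsto\Gamma gb$ is at most $O_\Omega(\Y(g))$-to-one on $\Omega$.
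\end{enumerate}
\end{lemm}

\begin{proof}
These facts are standard. For (1) we may take $g$ to be the identity. Let $v$ and $v'$ be the bottom rows of $\sigma_l^{-1}\gamma$ and $\sigma_{l'}^{-1}\gamma'$. The lower left entry $c$ of $b:=\sigma_l^{-1}\gamma\gamma'^{-1}\sigma_{l'}$ is $\pm\det(v,v')$. If $c=0$, then $l=l'$ and $\gamma\gamma'^{-1}\in\Gamma_l$, so $v=v'$. Otherwise the discrete group $\sigma_l^{-1}\Gamma\sigma_l$ contains both $\nn(1)$ and $b\nn(1)b^{-1}$, whose lower left entry is $-c^2$. Shimizu's lemma \cite{Shi63} then gives $c^2\ge1$. The count follows from $|\det(v,v')|=cc'|\xi-\xi'|$.

Part (2) and the first claim of (3) follow from the formula for $\Y$, as does the second claim of (3) when $\Y(g)=1$. If $\Y(g)>1$, some $v_0\in\Lambda_*g$ has $|v_0|^2=1/\Y(g)$, and (1) gives $|v|\ge1/|v_0|$ for all other $v$.

For (4), we count the $\gamma\in\Gamma$ that move $g(i)$ by a distance $O_\Omega(1)$. If $\Y(g)=O_\Omega(1)$, their number is bounded, by compactness. If $\Y(g)$ is large, (3) forces $\gamma$ to fix the cusp point that realizes $\Y(g)$. In the coordinates of that cusp, $\gamma$ is then a translation by an integer of size $O_\Omega(\Y(g))$.
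\end{proof}

\begin{lemm}\label{lem:closed}
In the setting \eqref{eq:closed}, $\ell^2/(Ty)\le r\le\ell/(Ty)$. If $[c_0,\alpha]\in\Lambda_*$, then also $r\le c_0^2\ell^2/(Ty)$.
\end{lemm}

\begin{proof}
Put $t=\beta-\alpha$ and $g=p\ab(L)=\nn(\alpha)\ab(t)$, so that $r=t/(Ty\Y(g))$. The set $\Lambda_*g$ contains $(0,t^{-1/2})$. By Lemma~\ref{lem:geom}(1), all its other elements have $c\geq t^{1/2}$. Thus $\max\{1,t\}\le\Y(g)\le\max\{1/t,t\}$, which is the first claim. If $[c_0,\alpha]\in\Lambda_*$, then $c_0\geq1$ and $[c_0\sqrt t,0]\in\Lambda_*g$, so $\Y(g)\ge1/(c_0^2t)$. This gives the second claim.
\end{proof}

\section{Renormalizing a horocycle segment to a triangle}\label{sec:renorm}

In this section, we reduce $M(h)$ to a weighted count. From now on,
\[
g_0:=p\ab(L),\qquad Y:=\Y(g_0),\qquad R:=\sqrt{L/T},\qquad\text{so that } R^2=rY.
\]
For functions $w$ on $(0,\infty)$ and $\chi$ on $\RR$, both of bounded support, put
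\[
S(w,\chi):=R^{-2}\sum_{[c,\xi]\in\Lambda g_0}w(c/R)\chi(\xi).
\]
The weight attached to $h$ is
\[
w_h(c):=\int_{c^2(1+\tau^2)\le1}h_0(\theta(\tau))\wrt\tau ,
\]
which vanishes for $c\ge1$.

\begin{prop}\label{prop:renorm}
Under the hypotheses of Theorem~\ref{thm:expansion},
\[
M(h_0)=S(w_h,\ind_{[0,1]})+O(\|h\|_\infty r^{-1/2}),\qquad M(h_1)\ll\|h_1\|_{C^1}T^{-1/2}.
\]
\end{prop}

\begin{proof}
For $v\in\Lambda p$, let $I_v:=\{t\in\RR:|v\nn(t)|^2\le1/T\}$. This is an interval, possibly empty, outside of which the term of $\phi_{T,h}(p\nn(t))$ indexed by $v$ vanishes. If $v\ne v'$, $t\in I_v$ and $t'\in I_{v'}$, then
\[
1\le\bigl|\det\bigl(v\nn(t),v'\nn(t')\nn(t-t')\bigr)\bigr|\le(1+|t-t'|)/T .
\]
So the $I_v$ are at least $T/2$ apart, and at most $1+2L/T\le3L/T$ of them meet $[0,L]$.

Suppose that $v=(c,d)$ and $t\in I_v\cap[0,L]$. The vector $v\nn(t)\ab(L)$ lies in $\Lambda g_0\nn(t/L)$, so Lemma~\ref{lem:geom} gives
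\[
\frac1{3Y}\le|v\nn(t)\ab(L)|^2\le c^2L+\frac1{TL}\le c^2L+\frac1{4Y}.
\]
Thus $c^2\ge1/(12LY)$. Writing $v=[c,\xi]$, we see from \eqref{eq:coords} and \eqref{eq:action} that $I_v$ is centered at $\xi$ and that
\begin{equation}\label{eq:onevisit}
\frac TL|I_v|\le\frac TL\cdot\frac2{c\sqrt T}\ll r^{-1/2}.
\end{equation}

The term of $\phi_{T,h_0}(p\nn(t))$ indexed by $v$ has integral $w_h(c\sqrt T)$ over $I_v$. Hence $M(h_0)$ differs from
\[
\frac TL\sum_{[c,\xi]\in\Lambda p}w_h(c\sqrt T)\ind_{[0,L]}(\xi)=S(w_h,\ind_{[0,1]})
\]
only through those $v$ for which $I_v$ contains $0$ or $L$. There are at most two of them, so \eqref{eq:onevisit} proves the first claim.

For the second claim, let $\|h_1\|_{C^1}\le1$. It suffices to show that each $v=[c,\xi]$ contributes $O(T^{-1/2})$ to the integral over $[0,L]$. With $\tau=\xi-t$, that contribution is
\[
\int_Jh_1(x(\tau),\theta(\tau))\wrt\tau,\qquad x(\tau):=\frac ac+\frac\tau{c^2(1+\tau^2)},
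\]
where $J$ is an interval on which $c^2(1+\tau^2)\le1/T$. Discard the $\tau$ within $T^{-1/2}$ of $\pm1$. On the remaining intervals, of which there are at most three,
\[
\frac1{|x'(\tau)|}=\frac{c^2(1+\tau^2)^2}{|1-\tau^2|}\le\frac1T\,\frac{1+\tau^2}{|1-\tau^2|}\ll T^{-1/2}.
\]
The function $1/x'$ has boundedly many intervals of monotonicity, so its total variation there is also $O(T^{-1/2})$. The primitive $Q(x,\theta):=\int_0^xh_1(u,\theta)\wrt u$ is periodic in $x$, so $Q$ and $\partial_\theta Q$ are $O(1)$. Moreover,
\[
h_1(x(\tau),\theta(\tau))=\frac1{x'(\tau)}\Bigl(\frac{\mathrm d}{\mathrm d\tau}Q(x(\tau),\theta(\tau))-\theta'(\tau)\,(\partial_\theta Q)(x(\tau),\theta(\tau))\Bigr).
\]
Integrate the first term by parts, and use $\int_\RR|\theta'|=2\pi$ in the second.
\end{proof}

\section{Pointwise bounds for incomplete Eisenstein series}\label{sec:eis}

The aim of this section is Proposition~\ref{prop:smooth}, which evaluates $S(w,\chi)$ for smooth $w$ and $\chi$. For a function $F$ on $\Pl$, put
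\[
\Theta F(g):=\sum_{v\in\Lambda}F(vg).
\]
The map $\Theta$ commutes with right translations and sends $C_c^\infty(\Pl)$ into $C_c^\infty(\Gamma\backslash G)$. We write $\|\cdot\|_2$ for the norms of $L^2(\Gamma\backslash G,\mu)$ and $L^2(\Pl,\nu)$, and $\|\cdot\|_{W_l}$ for the $L^2$-Sobolev norm of order $l$ on $\Gamma\backslash G$.

\subsection{The mean square}
Let $E_n(\cdot,s):=\Theta(y^se^{in\theta})$ for $n\in\ZZ$ and $\operatorname{Re}s>1$. The constant term at $\kappa_l$ of a function $\Psi$ on $\Gamma\backslash G$ is $\int_0^1\Psi(\sigma_l(x+iy,\theta))\wrt x$. We use the following classical facts about $E_0$; see \cite[Chapter 6]{Iwa02} and \cite[Chapters 6 and 8]{Hej83}.
\begin{itemize}
\item $E_0$ continues meromorphically in $s$, and its constant term at $\kappa_l$ is $\delta_{lj}y^s+\varphi_l(s)y^{1-s}$.
\item In $\operatorname{Re}s\ge\frac12$, the poles of $E_0$ and of $\varphi_j$ are $s_0,\dots,s_m$, and they are simple. The residue $u_k$ of $E_0$ at $s_k$ is a square integrable eigenfunction of the Laplacian, and $\|u_k\|_2^2=2\pi\rho_k$, where $\rho_k:=\operatorname{Res}_{s_k}\varphi_j$. Also $u_0=2\pi/\mu(\Gamma\backslash G)$.
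\item $|\varphi_j|\le1$ on $\operatorname{Re}s=\frac12$, and $\varphi_j$ is bounded for $\frac12\le\operatorname{Re}s\le2$, $|\operatorname{Im}s|\ge1$.
\end{itemize}

Put $\zeta=d+ic$, so that $y^se^{in\theta}=|\zeta|^{-2s}(\bar\zeta/\zeta)^n$. The vector fields $\mathcal R=-\bar\zeta\partial_\zeta$ and $\mathcal L=-\zeta\partial_{\bar\zeta}$ come from the complexified Lie algebra of $G$, and
\begin{equation}\label{eq:raise}
\mathcal RE_n=(s+n)E_{n+1},\qquad\mathcal LE_n=(s-n)E_{n-1}.
\end{equation}
These relations continue each $E_n$ meromorphically. They also show that its constant term at $\kappa_l$ is
\begin{equation}\label{eq:const}
\bigl(\delta_{lj}y^s+\varpi_n(s)\varphi_l(s)y^{1-s}\bigr)e^{in\theta},\qquad\varpi_n(s):=\prod_{a=0}^{|n|-1}\frac{1-s+a}{s+a}.
\end{equation}
Note that $|\varpi_n(s)|\le1$ for $\operatorname{Re}s\ge\frac12$.

Let $u_{k,n}$ be the residue of $E_n$ at $s_k$. These functions satisfy \eqref{eq:raise} with $s=s_k$, and their closed span $\mathcal H_k$ is the subrepresentation of $L^2(\Gamma\backslash G)$ generated by $u_k$. They are mutually orthogonal, since $n$ determines the weight under rotations and $k$ determines the Casimir eigenvalue. From \eqref{eq:raise} and $\mathcal R^*=-\mathcal L$ we get, by induction on $|n|$,
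\begin{equation}\label{eq:norm}
\|u_{k,n}\|_2^2=2\pi\rho_k\varpi_n(s_k).
\end{equation}
Let $P_k$ be the orthogonal projection onto $\mathcal H_k$, and put
\[
\Theta^\flat F:=\Theta F-\sum_{k=0}^mP_k\Theta F .
\]
The maps $P_k\Theta$ and $\Theta^\flat$ commute with right translations. So they send $C_c^\infty(\Pl)$ to smooth functions and commute with Lie derivatives.

The next lemma is a form of the known second moment formula; compare \cite{KM12,KY26}. We include its short proof.

\begin{lemm}\label{lem:L2}
Let $F=\sum_nf_n(y)e^{in\theta}\in C_c^\infty(\Pl)$, and put $\widehat f(s):=\int_0^\infty f(y)y^{-s-1}\wrt y$. Then
\[
P_k\Theta F=\sum_n\widehat{f_n}(s_k)u_{k,n},\qquad\|\Theta^\flat F\|_2^2\le2\|F\|_2^2 .
\]
\end{lemm}

\begin{proof}
Different weights are orthogonal, so we may assume $F=f(y)e^{in\theta}$. By unfolding, $\langle\Theta F,\Psi\rangle$ is the inner product in $L^2(\nu)$ of $F$ with the constant term of $\Psi$ at $\kappa_j$. Thus $\langle\Theta F,u_{k,n}\rangle=2\pi\rho_k\varpi_n(s_k)\widehat f(s_k)$, and \eqref{eq:norm} gives the first claim.

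Mellin inversion gives $\Theta F=\frac1{2\pi i}\int_{(2)}\widehat f(s)E_n(\cdot,s)\wrt s$. Unfolding again and using \eqref{eq:const}, we obtain
\[
\|\Theta F\|_2^2=\|F\|_2^2+\frac1i\int_{(2)}\varpi_n(s)\varphi_j(s)\widehat f(s)\overline{\widehat f(\bar s)}\wrt s .
\]
Move the contour to $\operatorname{Re}s=\frac12$. The pole $s_k$ contributes $2\pi\rho_k\varpi_n(s_k)|\widehat f(s_k)|^2=\|P_k\Theta F\|_2^2$. By Cauchy--Schwarz and Plancherel, the remaining integral is at most $\int_\RR|\widehat f(\frac12+it)|^2\wrt t=\|F\|_2^2$ in absolute value.
\end{proof}

\subsection{A Sobolev inequality on thin boxes}
Let $X_+$ and $H$ generate $\nn(t)$ and $\ab(e^t)$, and let $X_-$ be the transpose of $X_+$. With $D:=c\,\partial_c$, these act on $\Pl$ by
\begin{equation}\label{eq:fields}
X_+=-\partial_\xi,\qquad H=\tfrac12D-\xi\partial_\xi,\qquad X_-=-\xi D+\xi^2\partial_\xi .
\end{equation}

\begin{lemm}\label{lem:sobolev}
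Let $\delta,\varepsilon\in(0,1]$ and $\eta:=\min\{1,\varepsilon/\delta\}$. Put $Z_1:=\delta X_+$, $Z_2:=\varepsilon H$ and $Z_3:=\eta X_-$. Every smooth function $\Psi$ on $\Gamma\backslash G$ satisfies
\[
|\Psi(g)|\ll\Bigl(\frac{\Y(g)}{\delta\varepsilon\eta}\Bigr)^{1/2}\sum_Z\|Z\Psi\|_2,
\]
where $Z$ runs over the monomials of degree at most $2$ in $Z_1,Z_2,Z_3$.
\end{lemm}

\begin{proof}
We have $[Z_2,Z_1]=\varepsilon Z_1$, $[Z_2,Z_3]=-\varepsilon Z_3$ and $[Z_1,Z_3]=2(\delta\eta/\varepsilon)Z_2$. Since $\delta\eta\le\varepsilon$, the structure constants of this basis are bounded.

Put $b(t):=\exp(t_1Z_1)\exp(t_2Z_2)\exp(t_3Z_3)$ for $t\in[0,1]^3$. The derivatives of $\Psi(gb(t))$ in $t_1$, $t_2$ and $t_3$ are the Lie derivatives of $\Psi$ along
\[
e^{-t_3\operatorname{ad}Z_3}e^{-t_2\operatorname{ad}Z_2}Z_1,\qquad e^{-t_3\operatorname{ad}Z_3}Z_2,\qquad Z_3 .
\]
The coefficients of these three vectors in the basis $Z_1,Z_2,Z_3$ are bounded, and so are their derivatives in $t$. The Sobolev inequality of order $2$ on the unit cube therefore gives
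\[
|\Psi(g)|^2\ll\sum_Z\int_{[0,1]^3}|Z\Psi(gb(t))|^2\wrt t .
\]
The map $b$ is injective, its image lies in a fixed compact set, and it pulls $\mu$ back to a measure comparable to $\delta\varepsilon\eta\wrt t$. Now apply Lemma~\ref{lem:geom}(4).
\end{proof}

\begin{coro}\label{cor:residual}
We have $|u_{k,n}(g)|\ll(1+|n|)^3\Y(g)^{1-s_k}$.
\end{coro}

\begin{proof}
By \eqref{eq:raise} and \eqref{eq:norm}, $\|u_{k,n}\|_{W_3}\ll(1+|n|)^3$. So Lemma~\ref{lem:sobolev}, with $\delta=\varepsilon=1$, bounds $u_{k,n}$ and its first Lie derivatives by $O((1+|n|)^3\Y^{1/2})$. This suffices if $\Y(g)\le2$.

Otherwise, we may take $g=\sigma_l(x+iy,\theta)$ with $y=\Y(g)$. By \eqref{eq:const}, the mean of $u_{k,n}$ over $x$ is $O(y^{1-s_k})$. The field $y\partial_x$ is a combination of $X_\pm$ and $H$ with bounded coefficients. Hence $u_{k,n}$ differs from its mean by $O((1+|n|)^3y^{-1/2})$.
\end{proof}

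\subsection{Smooth weights}
For $0<\delta\le1$, call a smooth function $\chi$ a \emph{$\delta$-bump} if it is supported in $[\xi_0-\delta,\xi_0+\delta]$ for some $\xi_0\in[0,1]$, and $|\chi^{(l)}|\le\delta^{-l}$ for $0\le l\le5$.

For $\chi\in C_c^\infty(\RR)$, let $A_{k,n}(\chi)$ be the $n$-th Fourier coefficient in $\theta$ of $(1+\xi^2)^{s_k}\chi(\xi)$, where $\xi=\cot(\theta/2)$. Put
\[
\D_k(\chi;g):=\sum_nA_{k,n}(\chi)\,u_{k,n}(g).
\]
This series converges locally uniformly, by Corollary~\ref{cor:residual}. For a weight $w$, put
\[
\widetilde w(s):=2\int_0^\infty w(c)c^{2s-1}\wrt c,\qquad\|w\|^2:=\int_0^\infty|w(c)|^2c\wrt c .
\]
Finally, define the bilinear form $\mathcal E$ by
\begin{equation}\label{eq:defE}
S(w,\chi)=\sum_{k=0}^mR^{2s_k-2}\,\widetilde w(s_k)\,\D_k(\chi;g_0)+\mathcal E(w,\chi).
\end{equation}

\begin{prop}\label{prop:smooth}
Let $\chi$ be a $\delta$-bump, $w\in C_c^\infty(0,\infty)$, $g\in G$ and $0<\varepsilon\le1$. Then
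\begin{align}
|\D_k(\chi;g)|&\ll\delta^{2s_k-1}\Y(g)^{1-s_k},\label{eq:Dbound}\\
|\mathcal E(w,\chi)|&\ll r^{-1/2}\,\frac{\max\{\delta,\varepsilon\}^{1/2}}{\varepsilon}\sum_{a=0}^2\varepsilon^a\|D^aw\|.\label{eq:Ebound}
\end{align}
\end{prop}

\begin{proof}
Let $F([c,\xi]):=w(c/R)\chi(\xi)$. By \eqref{eq:coords}, for each fixed $\theta$,
\[
\int_0^\infty F\,y^{-s-1}\wrt y=R^{2s}\widetilde w(s)(1+\xi^2)^s\chi(\xi).
\]
So Lemma~\ref{lem:L2} gives, for any $R>0$ and any $\chi\in C_c^\infty(\RR)$,
\begin{equation}\label{eq:Pk}
P_k\Theta F=R^{2s_k}\widetilde w(s_k)\D_k(\chi;\cdot).
\end{equation}

Put $\chi^*(\xi):=\chi(\xi_0+\delta\xi)$. By \eqref{eq:action}, the function $w(c)\chi(\xi)$ is the right translate of $w(c/\sqrt\delta)\chi^*(\xi)$ by $\nn(\xi_0)\ab(\delta)$. Applying \eqref{eq:Pk} to both, with any $w$ such that $\widetilde w(s_k)\neq0$, we find
\[
\D_k(\chi;g)=\delta^{s_k}\D_k\bigl(\chi^*;g\nn(\xi_0)\ab(\delta)\bigr).
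\]
Now $A_{k,n}(\chi^*)\ll(1+|n|)^{-5}$ and $\Y(g\nn(\xi_0)\ab(\delta))\le3\Y(g)/\delta$. Hence Corollary~\ref{cor:residual} gives \eqref{eq:Dbound}.

By \eqref{eq:Pk}, $\mathcal E(w,\chi)=R^{-2}\Theta^\flat F(g_0)$. Replacing $g_0$ by $g_0\nn(\xi_0)$, whose height is at most $3Y$, we may assume $\xi_0=0$. In the variable $\xi^*=\xi/\delta\in[-1,1]$, formula \eqref{eq:fields} reads
\[
Z_1=-\partial_{\xi^*},\quad Z_2=\tfrac12\varepsilon D-\varepsilon\xi^*\partial_{\xi^*},\quad Z_3=-\frac{\delta\eta}\varepsilon\,\xi^*\,\varepsilon D+\delta\eta\,(\xi^*)^2\partial_{\xi^*}.
\]
Each $Z_l$ is thus a combination of $\varepsilon D$ and $\partial_{\xi^*}$, whose coefficients are polynomials in $\xi^*$ with bounded coefficients. Since $\mathrm d\nu=4c\wrt c\wrt\xi$, every monomial $Z$ of degree at most $2$ satisfies
\[
\|Z\Theta^\flat F\|_2=\|\Theta^\flat ZF\|_2\ll\|ZF\|_2\ll R\,\delta^{1/2}\sum_{a=0}^2\varepsilon^a\|D^aw\| .
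\]
Insert this in Lemma~\ref{lem:sobolev}. As $\sqrt Y/R=r^{-1/2}$ and $(\varepsilon\eta)^{-1/2}=\max\{\delta,\varepsilon\}^{1/2}/\varepsilon$, we obtain \eqref{eq:Ebound}.
\end{proof}

\section{Proof of Theorem~\ref{thm:expansion}}\label{sec:expansion}

We now decompose $\ind_{[0,1]}$ and $w_h$ dyadically and apply Proposition~\ref{prop:smooth} to each pair of pieces. The section ends with the example showing that the rate is sharp.

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Let $\|h\|_\infty\le1$. By Proposition~\ref{prop:renorm}, it suffices to evaluate $S(w_h,\ind_{[0,1]})$. Fix a smooth $\psi:\RR\to[0,1]$ that equals $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac12,\infty)$. Let $N$ be the integer with $r^2\le2^N<2r^2$.

\smallskip
\emph{Step 1: the functions $\Phi_k$.} For $l\ge0$, put
\[
U_l(\xi):=\psi(2^l\xi)+\psi(2^l(1-\xi))-1 .
\]
Then $0\le U_l\le\ind_{[0,1]}$, and $U_l=\ind_{[0,1]}$ except within $2^{-l}$ of $0$ and $1$. Put $\chi_0:=U_0$ and $\chi_l:=U_l-U_{l-1}$. Each $\chi_l$ is a bounded multiple of a sum of at most two $2^{-l}$-bumps. Since $s_k>\frac12$, \eqref{eq:Dbound} shows that $\D_k(U_l;\cdot)$ converges locally uniformly to a continuous function $\Phi_k$, and that
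\begin{equation}\label{eq:Phi}
|\Phi_k|\ll\Y^{1-s_k},\qquad|\Phi_k-\D_k(U_l;\cdot)|\ll2^{-l(2s_k-1)}\Y^{1-s_k}.
\end{equation}
The average of $\Phi_k$ over rotations is $u_k\lim_lA_{k,0}(U_l)$. This is a positive multiple of $u_k$, so $\Phi_k\not\equiv0$. For $k=0$ we get the constant $\Phi_0=2/\mu(\Gamma\backslash G)$. Also, by Fubini's theorem,
\[
\widetilde{w_h}(s_k)=\frac1{s_k}\int_\RR\frac{h_0(\theta(\tau))}{(1+\tau^2)^{s_k}}\wrt\tau=b_k(h)\ll1 .
\]
In particular, $b_0(h)\Phi_0=\langle h\rangle$.

\smallskip
\emph{Step 2: removing the singularity at the origin.} The function $w_h$ is locally absolutely continuous on $(0,\infty)$. On $(0,1)$ it satisfies $|w_h(c)|\le2/c$ and, almost everywhere, $|Dw_h(c)|\le2c^{-1}(1-c^2)^{-1/2}$. Put $W(c):=w_h(c)\psi(c\sqrt r)$.

A point $v=[c,\xi]$ that contributes to $S(w_h-W,\ind_{[0,1]})$ has $c<\sqrt Y/2$ and $|v|^2\le2c^2<Y$. By Lemma~\ref{lem:geom}(3), there is at most one such point, and it has $2c^2\ge1/Y$. Therefore
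\begin{equation}\label{eq:step2}
S(w_h-W,\ind_{[0,1]})\ll R^{-2}\cdot R\sqrt Y=r^{-1/2}.
\end{equation}

\smallskip
\emph{Step 3: smoothing.} The function $W$ is supported in $[r^{-1/2}/4,1]$. It satisfies $|W(c)|\le2/c$ and $|DW(c)|\ll c^{-1}(1+|\log c|^{-1/2})$. Integrating the last bound gives, for $|u|\le\varepsilon\le1$,
\begin{equation}\label{eq:modulus}
|W(ce^{-u})-W(c)|\ll\frac\varepsilon c\Bigl(1+(|\log c|+\varepsilon)^{-1/2}\Bigr).
\end{equation}
The left side vanishes unless $r^{-1/2}/12\le c\le3$. Squaring and integrating against $c\wrt c$, we get
\begin{equation}\label{eq:modulusL2}
\|W\|\ll\sqrt{\log r},\qquad\|W(\cdot\,e^{-u})-W\|\ll\varepsilon\sqrt{\log r}
\end{equation}
whenever $|u|\le\varepsilon$ and $2^{-N}\le\varepsilon\le1$.

Fix a smooth probability density $\varrho$ supported in $[-\frac12,\frac12]$, and put
\[
W_n(c):=\int_\RR W(ce^{-u})\,2^n\varrho(2^nu)\wrt u\qquad(0\le n\le N).
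\]
These functions are smooth, are supported in $[r^{-1/2}/8,2]$, and are $O(r^{1/2})$. By \eqref{eq:modulus},
\begin{equation}\label{eq:sup}
\|W_N-W\|_\infty\ll r^{1/2}2^{-N/2}\le r^{-1/2}.
\end{equation}
By Lemma~\ref{lem:geom}(1), there are $O(R^2)$ points of $\Lambda g_0$ with $c\le2R$ and $\xi\in[0,1]$. Only $O(1+2^{-N}R^2)$ of them have $U_N(\xi)\ne1$. Since $R^2\ge r$, it follows that
\begin{equation}\label{eq:step3}
S(W,\ind_{[0,1]})-S(W_N,U_N)\ll r^{-1/2}+r^{1/2}(R^{-2}+2^{-N})\ll r^{-1/2}.
\end{equation}

\smallskip
\emph{Step 4: the error term.} Put $w_0:=W_0$ and $w_n:=W_n-W_{n-1}$. The function $\varrho_1(u):=\varrho(u)-\frac12\varrho(u/2)$ is supported in $[-1,1]$, and it and its derivatives have integral zero. So, for $n\ge1$ and $a\in\{0,1,2\}$,
\[
2^{-na}D^aw_n(c)=\int_\RR\bigl(W(ce^{-u})-W(c)\bigr)2^n\varrho_1^{(a)}(2^nu)\wrt u .
\]
By \eqref{eq:modulusL2} and Minkowski's inequality, $2^{-na}\|D^aw_n\|\ll2^{-n}\sqrt{\log r}$. The same estimate holds for $n=0$, by the bound on $\|W\|$. Now \eqref{eq:Ebound}, with $\varepsilon=2^{-n}$ and $\delta=2^{-l}$, gives
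\begin{equation}\label{eq:step4}
\begin{split}
\mathcal E(W_N,U_N)=\sum_{n,l=0}^N\mathcal E(w_n,\chi_l)&\ll r^{-1/2}\sqrt{\log r}\sum_{n,l=0}^N2^{-\min\{n,l\}/2}\\
&\ll r^{-1/2}\log^{3/2}r .
\end{split}
\end{equation}

\smallskip
\emph{Step 5: the main terms.} By \eqref{eq:sup} and the bound $|w_h|\le2/c$,
\[
\widetilde{W_N}(s_k)-b_k(h)\ll r^{-1/2}+\int_0^{r^{-1/2}}c^{2s_k-2}\wrt c\ll r^{1/2-s_k}.
\]
By \eqref{eq:Phi}, $\D_k(U_N;g_0)-\Phi_k(g_0)\ll r^{1/2-s_k}Y^{1-s_k}$. Since $R^{2s_k-2}Y^{1-s_k}=r^{s_k-1}$, we conclude that
\[
R^{2s_k-2}\,\widetilde{W_N}(s_k)\,\D_k(U_N;g_0)=\Bigl(\frac TL\Bigr)^{1-s_k}b_k(h)\Phi_k(g_0)+O(r^{-1/2}),
\]
and that the first term on the right is $O(r^{s_k-1})$. Together with \eqref{eq:defE}, \eqref{eq:step2}, \eqref{eq:step3} and \eqref{eq:step4}, this proves the theorem.
\end{proof}

\begin{example}\label{ex:sharp}
Take $h=1$ and any $T\ge2$. If $m\ge1$, fix $g_0$ with $\Phi_1(g_0)\ne0$, and let $p=g_0\ab(1/L)$. Theorem~\ref{thm:expansion} then gives $|M(1)-\langle1\rangle|\asymp r^{s_1-1}$ as $r\to\infty$.

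For every $\Gamma$, deviations of size $r^{-1/2}$ already occur on closed horocycles. Fix $v_0=[c_0,\xi_0]\in\Lambda$, let $Ty$ be small, and put
\[
\alpha:=\xi_0+\frac{\sqrt{Ty}}{2c_0},\qquad\alpha':=\xi_0+\frac{3\sqrt{Ty}}{4c_0}.
\]
Suppose that $\phi_{T,1}(x+iy,0)\ne0$ for some $x\in(\alpha,\alpha')$. Then some $v=(c,d)\in\Lambda$ has $|c|\le(Ty)^{-1/2}$ and $|cx+d|\le\sqrt{y/T}\le\frac12\sqrt{Ty}$. The second inequality shows that $v\ne v_0$. Hence
\[
1\le|\det(v,v_0)|=c_0|c\xi_0+d|\le\tfrac12c_0\sqrt{Ty}+\tfrac34,
\]
which is false for small $Ty$.

So the integrals of $\phi_{T,1}$ over $[\alpha,\alpha+1]$ and $[\alpha',\alpha+1]$ agree, and the two values of $M(1)$ have ratio $1-(\alpha'-\alpha)$. Both segments have $r\asymp1/(Ty)$, by Lemma~\ref{lem:closed}, and $\langle1\rangle>0$. Thus one of them satisfies $|M(1)-\langle1\rangle|\gg r^{-1/2}$.
\end{example}

\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}

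When $T$ is small compared with $r$, we treat $h_1$ by the following consequence of \cite[Theorem 1]{Str13}. Let $0<\omega'<1-\varsigma$. If $\Psi\in C_c^\infty(\Gamma\backslash G)$ has mean zero and $L\ge\max\{10,Y\}$, then
\begin{equation}\label{eq:strom}
\frac1L\int_0^L\Psi(p\nn(t))\wrt t\ll_{\omega'}\bigl(\|\Psi\|_{W_4}+\|\Psi\|_\infty\bigr)(L/Y)^{-\omega'}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $\|h\|_{C^4}\le1$ and $\varepsilon:=r^{-\omega}$. By Theorem~\ref{thm:expansion}, we may assume that $r$ is large and that $T\le\varepsilon^{-2}$. The same theorem gives $M(h_0)=\langle h\rangle+O(\varepsilon)$. It remains to show that $M(h_1)\ll\varepsilon$.

Choose a smooth $\lambda:(0,\infty)\to[0,1]$ that is supported in $[1,2/\varepsilon]$, equals $1$ on $[1+\varepsilon,1/\varepsilon]$, and satisfies $(u\partial_u)^a\lambda(u)\ll\varepsilon^{-a}$ for $a\le4$. Define $\Psi$ in the same way as $\phi_{T,h_1}$, with $\lambda(y/T)$ in place of $\ind_{[T,\infty)}(y)$. Then $\Psi$ has mean zero. At most one term of the sum defining it is nonzero at any point, so $\Psi\ll1$.

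Lie derivatives are combinations of $y\partial_x$, $y\partial_y$ and $\partial_\theta$, with smooth coefficients that depend only on $\theta$. The support of $\Psi$ has measure $O(1/T)$, and $y\le2T/\varepsilon$ on it. Hence $\|\Psi\|_{W_4}\ll(T/\varepsilon)^4T^{-1/2}$. Since $L/Y\ge r$, \eqref{eq:strom} with $\omega'=14\omega$ gives
\[
\frac TL\int_0^L\Psi(p\nn(t))\wrt t\ll T^{9/2}\varepsilon^{-4}\varepsilon^{14}\le\varepsilon .
\]

On the other hand, $|\phi_{T,h_1}-\Psi|\ll\phi_{T,1}-\phi_{(1+\varepsilon)T,1}+\phi_{T/\varepsilon,1}$. So replacing $\phi_{T,h_1}$ by $\Psi$ changes $M(h_1)$ by at most a constant times
\[
M(p,L,T;1)-\frac{M(p,L,(1+\varepsilon)T;1)}{1+\varepsilon}+\varepsilon M(p,L,T/\varepsilon;1).
\]
By Theorem~\ref{thm:expansion}, the first two values of $M$ are $\langle1\rangle+O(\varepsilon)$. The third is $O(1)$, because $\varepsilon r\ge2$. The whole expression is therefore $O(\varepsilon)$.
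\end{proof}

\section{Proofs of Theorem~\ref{thm:criterion} and Corollary~\ref{cor:closed}}\label{sec:criterion}

The sufficiency of $r\to\infty$ is now immediate, and the main point of this section is its necessity.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume (1). Theorem~\ref{thm:uniform} gives $M(h)\to\langle h\rangle$ for smooth $h$. A real Riemann integrable function lies between smooth functions whose integrals are arbitrarily close, and $M$ is linear and monotone in $h$. So (2) holds. Clearly (2) implies (3).

Assume (3), and suppose that $r$ is bounded along a subsequence, to which we pass. Fix $B\ge3$ with $B^2>5r$ throughout. Call $[c,\xi]\in\Lambda p$ \emph{active} if there is $t\in[0,L]$ such that $\tau=\xi-t$ satisfies
\[
B\le\tau\le B+4,\qquad c^2(1+\tau^2)\le1/T .
\]
An active vector has $c^2\le1/(B^2T)$ and $B\le\xi\le B+4+L$.

We claim that at most one vector is active. If two were, Lemma~\ref{lem:geom}(1) would give $1\le(L+4)/(B^2T)$, so that $L\ge2B^2-4\ge B+4$. Each of the two vectors $v$ would then have $0\le\xi\le2L$, and hence
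\[
|v\ab(L)|^2=c^2L\Bigl(1+\frac{\xi^2}{L^2}\Bigr)\le\frac{5L}{B^2T}=\frac{5rY}{B^2}<Y .
\]
This contradicts Lemma~\ref{lem:geom}(3).

Fix a nonzero smooth function $\chi\ge0$ with support in $(0,1)$. For $l=0,1,2,3$, define a smooth function $h^{(l)}$ of $\theta$ by $h^{(l)}(\theta(\tau)):=\chi(\tau-B-l)$ and $h^{(l)}(0):=0$. Only an active vector can contribute to $M(h^{(l)})$. So for each triple there is an interval $J$, possibly empty and independent of $l$, with
\[
M(h^{(l)})=\frac TL\int_J\chi(\tau-B-l)\wrt\tau .
\]
By (3), $M(h^{(0)})$ and $M(h^{(3)})$ are eventually positive. Then $J$ contains $[B+1,B+3]$, and so $M(h^{(1)})=M(h^{(2)})$. But $|\theta'(\tau)|=2/(1+\tau^2)$ is strictly decreasing for $\tau>0$, so $\langle h^{(1)}\rangle>\langle h^{(2)}\rangle$. This contradicts (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Part (1) and the necessity in (3) follow from Theorem~\ref{thm:criterion} and Lemma~\ref{lem:closed}. If $\beta-\alpha\ge1$, the same lemma gives $r=1/(Ty)$. So for the remaining claims we may assume that $\beta-\alpha=\ell$, in which case
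\[
r=\frac{\ell}{Ty\,\Y(\nn(\alpha)\ab(\ell))}.
\]
This gives the sufficiency in (3).

For (2), let $0<t\le1\le K$. If $\Y(\nn(\alpha)\ab(t))>K$, then some $[c,\xi]\in\Lambda_*$ has
\[
c\le(Kt)^{-1/2},\qquad|\alpha-\xi|\le c^{-1}\sqrt{t/K}.
\]
The set $\Lambda_*$ is invariant under $\xi\mapsto\xi+1$. By Lemma~\ref{lem:geom}(1), its points $[c,\xi]$ have $c\ge1$, and $\sum_{c\le C,\ 0\le\xi<1}1/c\ll C$. So these $\alpha$ form a set of measure $O(1/K)$ in $\RR/\ZZ$.

Take $t=2^{-l}$ and $K=l^{1+\delta/2}$. The Borel--Cantelli lemma and Lemma~\ref{lem:geom}(2) show that, for almost every $\alpha$ and every $\delta>0$,
\[
\Y(\nn(\alpha)\ab(t))\ll_{\alpha,\delta}\bigl(\log(2/t)\bigr)^{1+\delta/2}\qquad(0<t\le1).
\]
Under the hypotheses of (2), this gives $r\gg_{\alpha,\delta}|\log Ty|^{\delta/2}\to\infty$.
\end{proof}

\begin{thebibliography}{BNRW20}

\bibitem[BF14]{BF14} A.~Bufetov and G.~Forni, \emph{Limit theorems for horocycle flows}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014), 851--903.

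\bibitem[BNRW20]{BNRW20} C.~Burrin, A.~Nevo, R.~R\"uhr and B.~Weiss, \emph{Effective counting for discrete lattice orbits in the plane via Eisenstein series}, Enseign. Math. \textbf{66} (2020), 259--304.

\bibitem[DS84]{DS84} S.~G.~Dani and J.~Smillie, \emph{Uniform distribution of horocycle orbits for Fuchsian groups}, Duke Math. J. \textbf{51} (1984), 185--194.

\bibitem[FF03]{FF03} L.~Flaminio and G.~Forni, \emph{Invariant distributions and time averages for horocycle flows}, Duke Math. J. \textbf{119} (2003), 465--526.

\bibitem[Hej83]{Hej83} D.~A.~Hejhal, \emph{The Selberg trace formula for $\PSL(2,\RR)$, Vol.~2}, Lecture Notes in Math. 1001, Springer, 1983.

\bibitem[Hej00]{Hej00} D.~A.~Hejhal, \emph{On the uniform equidistribution of long closed horocycles}, Asian J. Math. \textbf{4} (2000), 839--853.

\bibitem[Iwa02]{Iwa02} H.~Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Grad. Stud. Math. 53, Amer. Math. Soc., 2002.

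\bibitem[KM12]{KM12} D.~Kelmer and A.~Mohammadi, \emph{Logarithm laws for one parameter unipotent flows}, Geom. Funct. Anal. \textbf{22} (2012), 756--784.

\bibitem[KY26]{KY26} D.~Kelmer and S.~Yu, \emph{Second moment of incomplete Eisenstein series revisited}, arXiv:2611.05764.

\bibitem[MP24]{MP24} J.~Marklof and M.~Pollicott, \emph{Extreme events for horocycle flows}, arXiv:2408.01781.

\bibitem[Sar81]{Sar81} P.~Sarnak, \emph{Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. \textbf{34} (1981), 719--739.

\bibitem[Shi63]{Shi63} H.~Shimizu, \emph{On discontinuous groups operating on the product of the upper half planes}, Ann. of Math. (2) \textbf{77} (1963), 33--71.

\bibitem[Str04]{Str04} A.~Str\"ombergsson, \emph{On the uniform equidistribution of long closed horocycles}, Duke Math. J. \textbf{123} (2004), 507--547.

\bibitem[Str13]{Str13} A.~Str\"ombergsson, \emph{On the deviation of ergodic averages for horocycle flows}, J. Mod. Dyn. \textbf{7} (2013), 291--328.

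\bibitem[Tse22]{Tse22} J.~Tseng, \emph{Shrinking target equidistribution of horocycles in cusps}, Math. Z. \textbf{302} (2022), 2005--2035.

\bibitem[Tse23]{Tse23} J.~Tseng, \emph{Shrinking target horospherical equidistribution via translated Farey sequences}, arXiv:2204.12207.

\end{thebibliography}

\end{document}
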